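\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Az}{Az}
\DeclareMathOperator{\im}{im}

\title{Sharp thresholds for higher-dimensional chip-firing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the three-regime theorem of Bj\"orner, Lov\'asz, and Shor (1991) from graphs to cell complexes of every dimension. On the square grid, flow-firing always terminates when a certain cut ratio is below one and never terminates when it is above one. We also close the gap in the three-regime theorem of Brauner, Dorpalen-Barry, Kara, Klivans, and Schneider (2023): the pulse of height $n$ and radius $r$ can terminate in the Aztec diamond if and only if $3r(r+1)\leq (n+1)(n+2)$.
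\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A {\it flow} on $\Z^d$ assigns an integer to each oriented edge, changes sign when the edge is reversed, and vanishes on all but finitely many edges. Every edge lies in $2(d-1)$ unit squares. An edge which carries at least $2(d-1)$ units in one direction may {\it fire}, diverting one unit around the other three sides of each of these squares. Edges fire one at a time, in any order, and a flow is {\it stable} if no edge can fire.

This process, {\it flow-firing}, is chip-firing one dimension up. Its algebraic side was developed by Duval, Klivans, and Martin \cite{DKM}, and its dynamics were first studied by Felzenszwalb and Klivans \cite{FK}; see also \cite{Kli}. Unlike chip-firing on graphs, it is not Abelian, and the order of the firings affects the outcome.

On a connected graph with $V$ vertices and $m$ edges, Bj\"orner, Lov\'asz, and Shor \cite{BLS} found three regimes. Every game with fewer than $m$ chips terminates, no game with more than $2m-V$ chips terminates, and in between both behaviors occur. Much less was known for flows. On $\Z^2$, Felzenszwalb and Klivans showed that a divergence-free flow always terminates, and that a flow whose divergence exceeds $4$ in absolute value at some vertex never does \cite[Proposition 2, Theorem 4]{FK}. These results say nothing about the remaining flows.

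Brauner, Dorpalen-Barry, Kara, Klivans, and Schneider \cite{BDKKS} later posed two questions: which configurations terminate, and which terminate uniquely? They studied the second for a {\it pulse} of height $n$ and radius $r$ circulating around a hole. They showed that it can terminate in the {\it Aztec diamond} when $r\leq\lceil n/2\rceil$ and cannot when $r\geq\lceil n/\sqrt3\rceil+1$, and left the intermediate radii open.

In this article we prove the Bj\"orner--Lov\'asz--Shor theorem in every dimension. The role of the number of chips is played by the pairing of the flow with cocycles. On $\Z^2$ the two thresholds coincide, and this answers the termination question away from a single critical value. We also decide all of the intermediate radii.

\subsection{Main results}
A flow {\it always stabilizes} if every firing sequence starting from it is finite. It {\it never stabilizes} if no such sequence reaches a stable flow.

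Write $\dv f(x)$ for the net flow out of the vertex $x$; firing does not change it. For $S\subset\Z^d$, let $\cut(S)$ be the set of edges with exactly one endpoint in $S$, and set
\begin{equation}\label{eq:mu}
\mu(f):=\max\left\{\frac{|\sum_{x\in S}\dv f(x)|}{|\cut(S)|}: S\subset\Z^d\mbox{ finite and nonempty}\right\}.
\end{equation}
The maximum is attained because the numerators are bounded integers.

\begin{theorem}\label{thm:grid}
Let $d\geq2$ and let $f$ be a flow on $\Z^d$ supported in $[-R,R]^d$.
\begin{enumerate}
\item If $\mu(f)<d-1$, then $f$ always stabilizes. The number of firings is at most a polynomial in $R$ and $\|f\|_1$ which depends only on $d$.
\item If $d-1\leq\mu(f)\leq2d-3$, then among the flows with the same divergence as $f$ there is a stable one and one with an infinite firing sequence.
\item If $\mu(f)>2d-3$, then $f$ never stabilizes.
\end{enumerate}
The regime containing $f$ can be found with two maximum flow computations.
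\end{theorem}

For example, $j$ units of flow along a path in $\Z^2$ with distinct endpoints have $\mu=j/4$, and so always stabilize when $j\leq3$. In contrast, a flow with divergence $1$ throughout a $5\times5$ block has $\mu\geq 25/20$ and never stabilizes.

When $d=2$ the middle regime is the single value $\mu=1$. At that value the divergence never determines the outcome.

\begin{theorem}\label{thm:critical}
Let $f$ be a flow on $\Z^2$ with $\mu(f)=1$. Only finitely many flows can be reached from $f$. Among the flows with the same divergence as $f$, there is one which is stable, one which never stabilizes, and one which has both a stabilizing and an infinite firing sequence.
\end{theorem}

We now turn to general complexes. Let $X$ be a finite regular cell complex with oriented cells and fix $k\geq0$. Let $E$ be the set of $k$-cells, and suppose that each of them lies in a $(k+1)$-cell. Let $\partial$ be the boundary matrix from $(k+1)$-cells to $k$-cells and let $L:=\partial\partial^T$. The diagonal entry $\deg e:=L(e,e)$ counts the $(k+1)$-cells containing $e$. A flow is an element $f\in\Z^E$, and if $\sigma f(e)\geq\deg e$ for a sign $\sigma$, then $e$ may fire:
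\begin{equation}\label{eq:fire}
f\longmapsto f-\sigma L1_e.
\end{equation}

A {\it cocycle} is a vector $z\in\R^E$ with $\partial^Tz=0$. Two flows are {\it equivalent} if they have the same inner product with every cocycle. We call $X$ {\it unimodular} if the cocycles form the row space of a totally unimodular matrix. This holds in each of the following cases:
\begin{itemize}
\item $k=0$ and $X$ is a connected graph, using a row of ones;
\item $k=1$ and $H^1(X;\R)=0$, using the vertex-edge incidence matrix;
\item $X$ is a closed oriented pseudomanifold of dimension $k+1$, using a fundamental cycle matrix of the dual graph.
\end{itemize}

\begin{theorem}\label{thm:complex}
Let $f$ be a flow on $X$.
\begin{enumerate}
\item If $\langle f,z\rangle<\frac12\sum_e(\deg e)|z(e)|$ for every nonzero cocycle $z$, then $f$ always stabilizes.
\item If $\langle f,z\rangle>\sum_e(\deg e-1)|z(e)|$ for some cocycle $z$, then $f$ never stabilizes.
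\item If $X$ is unimodular, both conditions are exact. When the condition in (1) fails, some flow equivalent to $f$ has an infinite firing sequence. When the condition in (2) fails, some flow equivalent to $f$ is stable.
\end{enumerate}
\end{theorem}

On a connected graph the cocycles are the constants, so the two thresholds are $m$ and $2m-V$, as in \cite{BLS}.

Our last result concerns the process with a hole from \cite{FK,BDKKS}. Index the faces of the square grid by $\Z^2$ and write $|a|$ for the $\ell_1$ norm. A {\it configuration} $K$ assigns an integer weight to each face. The {\it marked face} $0$ has weight $n\geq1$, which never changes. An unmarked face $a$ may pass one unit to an adjacent unmarked face $b$ if $K(a)\geq K(b)+2$. A neighbor of $0$ may gain a unit if its weight is below $n$, and may lose one if its weight is above $n$. For $a\neq0$, the pulse and the Aztec diamond are
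\[
K_{n,r}(a):=n\,1\{|a|\leq r\},\qquad \Az_n(a):=(n+1-|a|)^+.
\]

\begin{theorem}\label{thm:aztec}
For $n\geq1$ and $r\geq0$, some firing sequence leads from $K_{n,r}$ to $\Az_n$ if and only if
\begin{equation}\label{eq:weight}
3r(r+1)\leq(n+1)(n+2).
\end{equation}
\end{theorem}

The threshold is therefore $n/\sqrt3+O(1)$, and the range $r\leq\lceil n/2\rceil$ of \cite{BDKKS} is not optimal. The first new case is $K_{8,5}$.

We do not classify the configurations which terminate uniquely. At $\mu=1$ in the plane, Theorem \ref{thm:critical} reduces termination to a finite search but does not give a closed criterion. The following is also left open.

\begin{problem}
Let $d\geq3$ and $d-1\leq\mu(f)\leq2d-3$. Is there always a flow with the same divergence as $f$ which never stabilizes?
\end{problem}

\subsection{Outline of the proof}
A divergence-free flow is the boundary of a function on faces, and Felzenszwalb and Klivans \cite{FK} proved termination by tracking the sum of squares of that function. A general flow has no such representation. We first subtract a {\it real-valued} flow with the same divergence, chosen as small as possible in the maximum norm. The sum of squares still decreases provided that the subtracted flow is less than half the degree on every cell. Duality converts this requirement into a condition on cocycles. An explicit periodic orbit, which generalizes the acyclic orientations used in \cite{BLS}, shows that one half is the correct constant.

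These ingredients appear in Section \ref{sec:prelims}. They are combined in Section \ref{sec:finite} for finite complexes and in Section \ref{sec:grid} for $\Z^d$. Section \ref{sec:critical} treats the critical case using a comparison principle proved by induction on time. In Section \ref{sec:aztec} we reduce the pulse to a transport problem and solve it by averaging over lattice rays.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and conventions}
We regard $\Z^d$ as a cubical complex and fix orientations of its edges and squares. Flow-firing is then \eqref{eq:fire} with $k=1$ and $\deg e=2(d-1)$. Lemmas \ref{lem:energy}--\ref{lem:orbit} apply both to finite complexes and to $\Z^d$, where all flows and cocycles are taken to have finite support. A {\it real flow} is allowed to take real values.

We use three classical results.
\begin{enumerate}
\item[(HK)] If $A$ is totally unimodular and the bounds $b,b',l,u$ are integer or infinite, then $\{x:b\leq Ax\leq b',\ l\leq x\leq u\}$ is empty or contains an integer point \cite{HK}.
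\item[(T)] A {\it circuit} of a subspace of $\R^E$ is a nonzero vector with minimal support. Every vector $z$ in the subspace is a sum of circuits $z_i$ with $|z|=\sum_i|z_i|$ pointwise \cite{Roc}. In the row space of a totally unimodular matrix, each circuit is a multiple of a vector with entries $0,\pm1$ \cite{Tut}.
\item[(G)] Let $g$ be a function with sum zero on the vertices of a finite graph, and let $c\geq0$. There is a real flow $h$ with $\dv h=g$ and $|h|\leq c$ if and only if $|\sum_{x\in S}g(x)|\leq c|\cut(S)|$ for every vertex set $S$. If $g$ and $c$ are integers, then $h$ can be taken to be integer-valued \cite{Gale}.
\end{enumerate}

\subsection{Conserved quantities}

\begin{lemma}\label{lem:invariant}
If $\langle f,z\rangle>\sum_e(\deg e-1)|z(e)|$ for some cocycle $z$, then $f$ never stabilizes.
\end{lemma}

\begin{proof}
Since $Lz=0$ and $L$ is symmetric, firing preserves $\langle f,z\rangle$. A stable flow satisfies $|f(e)|\leq\deg e-1$ for all $e$, and hence the opposite inequality.
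\end{proof}

\subsection{Energy relative to a real flow}

\begin{lemma}\label{lem:energy}
Suppose $f=h+\partial F$, where $h$ and $F$ are real and finitely supported. If $\deg e-2|h(e)|\geq\gamma>0$ for all $e$, then every firing sequence from $f$ has length at most $\|F\|_2^2/\gamma$.
\end{lemma}

\begin{proof}
Keep $h$ fixed throughout. Firing $e$ with sign $\sigma$ replaces $F$ by $F':=F-\sigma\partial^T1_e$. Since $\|\partial^T1_e\|_2^2=\deg e$ and $\sigma f(e)\geq\deg e$,
\begin{align*}
\|F'\|_2^2-\|F\|_2^2&=-2\sigma\,\partial F(e)+\deg e\\
&=-2\sigma f(e)+2\sigma h(e)+\deg e\\
&\leq2|h(e)|-\deg e\leq-\gamma.
\end{align*}
The claim follows because $\|F\|_2^2$ remains nonnegative.
\end{proof}

\subsection{Periodic orbits}

\begin{lemma}\label{lem:orbit}
Let $z$ be a nonzero cocycle with entries $0,\pm1$ and support $\{e_1,\ldots,e_m\}$. Write $z_i:=z(e_i)$ and
\[
t_i:=\sum_{j\leq i}z_iz_jL(e_i,e_j)\in\Z.
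\]
If $\langle f,z\rangle\geq\frac12\sum_i\deg e_i$ and $z_if(e_i)=t_i$ for $2\leq i\leq m$, then $f$ has an infinite firing sequence.
\end{lemma}

\begin{proof}
As $Lz=0$, we have $2\sum_it_i=\langle z,Lz\rangle+\sum_i\deg e_i=\sum_i\deg e_i$. The hypotheses therefore give $z_1f(e_1)\geq t_1$ as well.

Fire $e_1,\ldots,e_m$ in this order, with signs $z_1,\ldots,z_m$. Just before $e_i$ fires, its flow multiplied by $z_i$ is
\[
z_if(e_i)-\sum_{j<i}z_iz_jL(e_i,e_j)\geq L(e_i,e_i)=\deg e_i,
\]
so each firing is legal. The resulting flow is $f-Lz=f$, and the sequence can be repeated.
\end{proof}

\section{Termination on finite complexes}\label{sec:finite}

The real flow required by Lemma \ref{lem:energy} is supplied by duality.

\begin{lemma}\label{lem:dual}
Let $c:E\to[0,\infty)$. If $\langle f,z\rangle\leq\sum_ec(e)|z(e)|$ for every cocycle $z$, then $f=h+\partial F$ for some real $h$ and $F$ with $|h|\leq c$.
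\end{lemma}

\begin{proof}
The set $C:=\{h:|h|\leq c\}+\im\partial$ is closed and convex. If $f\notin C$, there is a vector $z$ with $\langle f,z\rangle>\sup_{v\in C}\langle v,z\rangle$. Finiteness of the supremum forces $z$ to be orthogonal to $\im\partial$, so $z$ is a cocycle. The supremum then equals $\sum_ec(e)|z(e)|$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Part (2) is Lemma \ref{lem:invariant}. For the remaining parts we proceed in three steps.

{\bf Step 1: Termination.} \\
Assume the condition in (1). By compactness of the unit sphere in the space of cocycles, the hypothesis of Lemma \ref{lem:dual} holds with $c(e)=\frac\theta2\deg e$ for some $\theta\in(0,1)$. Lemma \ref{lem:energy} then applies with $\gamma=1-\theta$.

{\bf Step 2: An equivalent stable flow.} \\
From here on, suppose that the cocycles are the row space of a totally unimodular matrix $A$. Then $\ker A=\im\partial$, and $f'$ is equivalent to $f$ exactly when $Af'=Af$. If the condition in (2) fails, Lemma \ref{lem:dual} shows that
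\[
\{h:Ah=Af,\ |h(e)|\leq\deg e-1\mbox{ for all }e\}
\]
is nonempty. By (HK) it contains an integer point, which is the required stable flow.

{\bf Step 3: An equivalent flow with an infinite firing sequence.} \\
If the condition in (1) fails, there is a nonzero cocycle $z$ with
\[
\langle f,z\rangle\geq\frac12\sum_e(\deg e)|z(e)|.
\]
Both sides are additive over the decomposition in (T). We may therefore assume that $z$ is a circuit with entries $0,\pm1$. Let $e_i$, $z_i$, and $t_i$ be as in Lemma \ref{lem:orbit}.

The projection of $\ker A$ to the coordinates $e_2,\ldots,e_m$ is surjective. Otherwise, some nonzero vector supported on these coordinates would be orthogonal to $\ker A$, and would be a cocycle with smaller support than $z$. Hence the system
\[
Af'=Af,\qquad f'(e_i)=z_it_i\quad(2\leq i\leq m)
\]
has a real solution. By (HK) it has an integer solution $f'$. Since $\langle f',z\rangle=\langle f,z\rangle$, Lemma \ref{lem:orbit} applies to $f'$.
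\end{proof}

\section{Termination on \texorpdfstring{$\Z^d$}{Zd}}\label{sec:grid}

Let $f$ be as in Theorem \ref{thm:grid}. Write $g:=\dv f$, $g(S):=\sum_{x\in S}g(x)$, and $N:=\|g\|_1\leq2\|f\|_1$. Note that $g$ has sum zero. Set
\[
R':=R+2N+1,\qquad B:=[-R',R']^d\cap\Z^d.
\]
For finite $S$, let $z_S$ equal $1$ on edges oriented out of $S$, $-1$ on edges oriented into $S$, and $0$ elsewhere. The boundary of a square leaves $S$ as often as it enters, so $z_S$ is a cocycle. Moreover, $\langle f,z_S\rangle=g(S)$.

\subsection{Reduction to a box}

\begin{lemma}\label{lem:box}
Let $c\geq1/2$. There is a real flow $h$ supported in $B$ with $\dv h=g$ and $|h|\leq c$ if and only if $\mu(f)\leq c$. When $c$ is an integer, $h$ can be taken to be integer-valued.
\end{lemma}

\begin{proof}
If $h$ exists, then $|g(S)|=|\langle h,z_S\rangle|\leq c|\cut(S)|$ for all finite $S$. Conversely, suppose $\mu(f)\leq c$. Let $S\subset B$ and write $\cut_B(S)$ for the edges of $\cut(S)$ with both endpoints in $B$. By (G), it suffices to show that $|g(S)|\leq c|\cut_B(S)|$.

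{\bf Case 1: $|\cut_B(S)|\geq2N$.} \\
Here $|g(S)|\leq N\leq c|\cut_B(S)|$.

{\bf Case 2: $|\cut_B(S)|<2N$.} \\
The $2N+1$ shells $\{\|x\|_\infty=t\}$ with $R<t\leq R'$ are disjoint, and they are connected because $d\geq2$. One of them contains no edge of $\cut_B(S)$, so it lies inside $S$ or outside $S$. Replacing $S$ by $B\setminus S$ changes neither $|g(S)|$ nor $\cut_B(S)$, so assume that it lies outside. Let $S'$ be the part of $S$ enclosed by this shell. Then $g(S')=g(S)$ and $\cut(S')\subset\cut_B(S)$, and the claim follows from \eqref{eq:mu}.
\end{proof}

\begin{lemma}\label{lem:fill}
If $v$ is a divergence-free real flow supported in $B$, then $v=\partial F$ for some $F$ with finite support and $\|F\|_1\leq dR'\|v\|_1$. If $v$ is integer-valued, so is $F$.
\end{lemma}

\begin{proof}
Let $P_x$ be the unit flow along the shortest path from $0$ to $x$ which changes the coordinates in increasing order of their indices. For an edge $e$ from $x$ to $y$ in $B$, the flow $P_x+1_e-P_y$ is the boundary of a strip of at most $(d-1)R'$ squares. Multiply by $v(e)$ and sum over $e$. The terms $P_x$ cancel because $\dv v=0$.
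\end{proof}

\subsection{The three regimes}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Part (3) is Lemma \ref{lem:invariant} with $z=\pm z_S$, where $S$ attains the maximum in \eqref{eq:mu}.

{\bf Step 1: Part (1).} \\
Let $S$ be finite and nonempty, and write $p:=|g(S)|\leq N$ and $q:=|\cut(S)|$. As $p<(d-1)q$ and both sides are integers,
\[
\frac pq\leq(d-1)\frac p{p+1}\leq c_0:=(d-1)\frac{N+1}{N+2}.
\]
Thus $\mu(f)\leq c_0$, and $c_0\geq1/2$. Take $h$ from Lemma \ref{lem:box} with $c=c_0$, and write $f-h=\partial F$ using Lemma \ref{lem:fill}. Lemma \ref{lem:energy} applies with $\gamma=2(d-1)/(N+2)$. The number of firings is therefore at most
\[
\frac{N+2}{2(d-1)}\,(dR')^2\left(\|f\|_1+d(d-1)|B|\right)^2,
\]
which is polynomially bounded.

We have also shown that $\mu(f)<d-1$ is equivalent to $\mu(f)\leq c_0$. By Lemma \ref{lem:box}, the regime is determined by two flow problems in $B$, with capacities $c_0$ and $2d-3$.

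{\bf Step 2: Part (2).} \\
Lemma \ref{lem:box} with $c=2d-3$ gives a stable flow. For the other flow, choose a maximizer $S$ in \eqref{eq:mu} with $|\cut(S)|$ as small as possible.

The set $S$ is connected. Otherwise, its components would partition $\cut(S)$, and one of them would be a maximizer with a smaller cut. The complement of $S$ is also connected. Indeed, it has exactly one infinite component, and if it had a finite component $T$, then
\[
\cut(S)=\cut(S\cup T)\sqcup\cut(T),\qquad g(S)=g(S\cup T)-g(T).
\]
One of $S\cup T$ and $T$ would again be a maximizer with a smaller cut.

Let $\cut(S)=\{e_1,\ldots,e_m\}$ and choose $z=\pm z_S$ so that
\[
\langle f,z\rangle=\mu(f)m\geq(d-1)m=\frac12\sum_i\deg e_i.
\]
Both sides of the cut are connected. Hence, for each $i\geq2$, some cycle meets $\cut(S)$ exactly in $e_1$ and $e_i$. Adding integer multiples of these cycles to $f$, we can arrange that $z_if(e_i)=t_i$ for all $i\geq2$, in the notation of Lemma \ref{lem:orbit}. This changes neither the divergence nor $\langle f,z\rangle$, so that lemma concludes the proof.
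\end{proof}

\section{The critical case when \texorpdfstring{$d=2$}{d=2}}\label{sec:critical}

Throughout this section, $d=2$ and $\mu(f)=1$. Fix a stable flow $h$ with the same divergence as $f$. By Lemma \ref{lem:fill}, applied in a sufficiently large box, the flows with this divergence are exactly the flows $h+\partial F$, where $F$ is a finitely supported integer function on faces.

Orient all faces counterclockwise. For adjacent faces $a$ and $b$, let $h(a,b)$ be the flow on their common edge in the direction induced by $a$, and define the {\it length}
\[
\ell(a,b):=1-h(a,b)\in\{0,1,2\}.
\]
All but finitely many lengths equal $1$. The flow $h+\partial F$ has value $h(a,b)+F(a)-F(b)$ on this edge, so the firing rule becomes
\begin{equation}\label{eq:dual}
F\longmapsto F-1_a+1_b\qquad\mbox{whenever }F(a)-F(b)>\ell(a,b).
\end{equation}
We call $F$ stable if no such move is available. Let $D(a,b)$ be the least total length of a walk from $a$ to $b$. For fixed $a$, both $D(a,b)$ and $D(b,a)$ tend to infinity as $b$ does.

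\subsection{A comparison principle}
The next lemma is a version, for these lengths, of the bound used in the proof of the pulse theorem \cite[Theorem 9]{FK}.

\begin{lemma}\label{lem:compare}
If $F^-$ and $F^+$ are stable and $F^-\leq F\leq F^+$, then the same inequalities hold after any firing sequence.
\end{lemma}

\begin{proof}
We induct on the number of firings. If the next move is from $a$ to $b$, then
\begin{align*}
F(b)+1&\leq F(a)-\ell(a,b)\leq F^+(a)-\ell(a,b)\leq F^+(b),\\
F(a)-1&\geq F(b)+\ell(a,b)\geq F^-(b)+\ell(a,b)\geq F^-(a).
\end{align*}
No other value changes.
\end{proof}

\subsection{Cycles of length zero}

\begin{lemma}\label{lem:zero}
There is a nontrivial closed walk on faces with total length zero.
\end{lemma}

\begin{proof}
Choose a finite nonempty $S$ with $|g(S)|=|\cut(S)|$. Since $|h|\leq1$ and $\langle h,z_S\rangle=g(S)$, on all of $\cut(S)$ we have either $h=z_S$ or $h=-z_S$.

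Let $a$ be a face with an edge in $\cut(S)$. Because $z_S$ is a cocycle, the values $h(a,b)\in\{\pm1\}$ on the cut edges of $a$ sum to zero. Hence $\ell(a,b)=0$ for some face $b$ which also has an edge in $\cut(S)$. There are finitely many such faces, so iterating produces a closed walk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
The flow $h$ is stable. We verify the other three assertions.

{\bf Step 1: Finitely many flows can be reached.} \\
Write $f=h+\partial F$ and define
\[
F^+(a):=\max_b\,\bigl(F(b)-D(b,a)\bigr),\qquad F^-(a):=\min_b\,\bigl(F(b)+D(a,b)\bigr).
\]
The triangle inequality for $D$ shows that both functions are stable, and taking $b=a$ gives $F^-\leq F\leq F^+$. Both vanish far from the support of $F$. Only finitely many integer functions lie between them, so Lemma \ref{lem:compare} gives the claim.

{\bf Step 2: A flow which never stabilizes.} \\
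Let $A$ be the set of faces at which an infinite walk with steps of length zero begins. It is nonempty by Lemma \ref{lem:zero}, and it is finite because only finitely many steps have length zero. For $a\in A$, let $F_a:=1_a-1_A$. This function takes only the values $0$ and $-1$.

By \eqref{eq:dual}, a move from $x$ to $y$ is available from $F_a$ exactly when
\[
F_a(x)=0,\qquad F_a(y)=-1,\qquad\ell(x,y)=0.
\]
The last two conditions give $y\in A$ and then $x\in A$, and so the first gives $x=a$. Every available move thus leads to $F_y$ for some $y\in A$. At least one move is available, by the definition of $A$. Therefore $h+\partial F_a$ never stabilizes.

{\bf Step 3: A flow for which the order matters.} \\
Let $a_0$ lie on the closed walk from Lemma \ref{lem:zero}, and let $a_1$ be a face on whose edges $h$ vanishes. The function
\[
G(a):=\bigl(D(a_0,a_1)-D(a_0,a)\bigr)^+
\]
is stable and finitely supported. By \eqref{eq:dual}, we can move from $G+1_a$ to $G+1_b$ whenever $a,b$ are adjacent and $G(a)-G(b)=\ell(a,b)$.

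This equality holds at every step of the closed walk, so $G+1_{a_0}$ has an infinite firing sequence. It also holds at every step of a shortest walk from $a_0$ to $a_1$, so $G+1_{a_0}$ can reach $G+1_{a_1}$. The latter function is stable, since $G(a_1)=0$, $G\geq0$, and $\ell(a_1,b)=1$ for each neighbor $b$ of $a_1$.
\end{proof}

\section{The Aztec diamond}\label{sec:aztec}

Fix $n\geq1$ and let $\Omega:=\{a\in\Z^2:1\leq|a|\leq n\}$. An {\it arc} is a pair $(a,b)$ of adjacent faces in $\Omega$ with $|b|=|a|+1$. For a function $\phi$ on arcs, write $\phi^{\rm out}(a)$ and $\phi^{\rm in}(a)$ for its sums over the arcs leaving and entering $a$.

\subsection{From transport to firing}

\begin{lemma}\label{lem:transport}
Let $K\geq0$ be a configuration which vanishes outside $\Omega\cup\{0\}$. Suppose there is a real function $\phi\geq0$ on arcs with
\begin{equation}\label{eq:transport}
\phi^{\rm out}-\phi^{\rm in}\geq K-\Az_n\qquad\mbox{on }\Omega.
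\end{equation}
Then some firing sequence leads from $K$ to $\Az_n$.
\end{lemma}

\begin{proof}
The incidence matrix of a directed graph is totally unimodular, so by (HK) we may take $\phi$ to be integer-valued.

{\bf Step 1: Removing the excess.} \\
Suppose that $K>\Az_n$ somewhere, and choose such a face $a$ with $|a|$ maximal. By \eqref{eq:transport}, there is an arc $(a,b)$ with $\phi(a,b)\geq1$. Maximality gives $K(b)\leq\Az_n(b)$, and therefore
\[
K(a)\geq\Az_n(a)+1=\Az_n(b)+2\geq K(b)+2.
\]
Pass one unit from $a$ to $b$ and decrease $\phi(a,b)$ by one. This preserves all of the hypotheses and decreases the sum of $\phi$. After finitely many steps, $0\leq K\leq\Az_n$.

{\bf Step 2: Filling the deficit.} \\
This step is known from \cite{BDKKS}; we include the argument. If $K\neq\Az_n$, choose $a\in\Omega$ with $K(a)<\Az_n(a)$ and $|a|$ minimal. Let $0=a_0,a_1,\ldots,a_\rho=a$ be a shortest path. Pass one unit from $a_{i-1}$ to $a_i$ for $i=\rho,\rho-1,\ldots,1$.

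At each move, $a_i$ is below its value in $\Az_n$, while $a_{i-1}$ is either at its value in $\Az_n$ or is the marked face. Every move is therefore legal. The net effect is to raise $K(a)$ by one, and repeating this reaches $\Az_n$.
\end{proof}

\subsection{Averaging over rays}

\begin{lemma}\label{lem:ray}
There is a random nearest-neighbor path $X_1,X_2,\ldots$ in $\Z^2$ such that $X_\rho$ is uniform on the $4\rho$ faces with $|a|=\rho$, for every $\rho\geq1$.
\end{lemma}

\begin{proof}
Let $\theta$ be uniform on $[0,1)$ and consider the path
\[
\rho\longmapsto\bigl(\rho-\lfloor\rho\theta\rfloor,\ \lfloor\rho\theta\rfloor\bigr).
\]
Each step increases one coordinate by one, and $\lfloor\rho\theta\rfloor$ is uniform on $\{0,\ldots,\rho-1\}$. Rotate the whole path by an independent uniform multiple of $\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aztec}]
The total weights of the unmarked faces are
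\begin{equation}\label{eq:totals}
\sum_{a\neq0}K_{n,r}(a)=2nr(r+1),\qquad\sum_{a\neq0}\Az_n(a)=\frac23n(n+1)(n+2).
\end{equation}
So \eqref{eq:weight} says that the first total does not exceed the second.

{\bf Step 1: Necessity.} \\
This is the weight obstruction of \cite{BDKKS}. Starting from $K_{n,r}$, no face ever has weight above $n$. The marked face therefore never absorbs a unit, and the total weight never decreases.

{\bf Step 2: Sufficiency.} \\
Assume \eqref{eq:weight}, which implies $r\leq n$. For $1\leq\rho\leq n$, the total of $K_{n,r}-\Az_n$ over $\{|a|=\rho\}$ is
\[
w_\rho:=\begin{cases}4\rho(\rho-1)&\mbox{if }\rho\leq r,\\-4\rho(n+1-\rho)&\mbox{if }\rho>r.\end{cases}
\]
Let $m_0:=0$ and $m_\rho:=(w_1+\cdots+w_\rho)^+$. By \eqref{eq:weight} and \eqref{eq:totals}, $m_n=0$. Moreover,
\begin{equation}\label{eq:increments}
m_\rho-m_{\rho-1}\geq w_\rho\qquad(1\leq\rho\leq n).
\end{equation}
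Indeed, for $\rho\leq r$ the partial sums are nonnegative and equality holds. For $\rho>r$ we have $w_\rho<0$, and \eqref{eq:increments} holds because $x\mapsto x^+$ is $1$-Lipschitz.

For an arc $(a,b)$ with $|a|=\rho$, use the path from Lemma \ref{lem:ray} to define
\[
\phi(a,b):=m_\rho\,\mathbb P(X_\rho=a,\ X_{\rho+1}=b).
\]
Since $X_\rho$ is uniform and $m_0=m_n=0$, every $a\in\Omega$ with $|a|=\rho$ satisfies
\[
\phi^{\rm out}(a)-\phi^{\rm in}(a)=\frac{m_\rho-m_{\rho-1}}{4\rho}\geq\frac{w_\rho}{4\rho}=K_{n,r}(a)-\Az_n(a).
\]
Lemma \ref{lem:transport} now gives a firing sequence from $K_{n,r}$ to $\Az_n$.
\end{proof}

\end{document}
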